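\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\Lop{\mathcal{L}}
\def\eps{\varepsilon}
\def\Per{\mathrm{Per}}
\def\meas{\mathrm{meas}}
\def\wb{\overline{w}}
\def\rb{\overline{\rho}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\numberwithin{equation}{section}

\title{The effect of fragmentation on the maximal spreading speed in
multidimensional periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest speed that a Fisher-KPP invasion can reach in an $L$-periodic medium whose
favourable part occupies a given fraction $m$ of the space. In dimension $1$, Nadin proved that
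the least fragmented habitat is the fastest. We show that, in the plane, the fastest habitats
must be highly fragmented when $L$ is large, and we find the sharp law. The best growth rate of
the mean radius of the invaded region falls short of the speed of the fully favourable medium by
a quantity of order $(mL)^{-4/5}$. If the perimeter per cell is at most $nL$, this order becomes
$(mL)^{-4/5}+n^{-4/3}$. In dimension $N\geq3$ and for fixed $m$, the loss is
$L^{-2N/(2N+1)+o(1)}$, provided that a Kakeya estimate holds; this estimate is a theorem of Wang
and Zahl when $N=3$. Lastly, for a prescribed direction and in every dimension, we compute up to
constant factors the minimum of the nonsymmetric periodic principal eigenvalue and the maximal
speed. Both are governed by the Diophantine properties of the direction.
\end{abstract}

\bigskip

\noindent {\bf Abbreviated title:} Fragmentation and maximal spreading speed

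\section{Introduction and main results}

\subsection{Framework and hypotheses}

For a bounded periodic function $\mu$ on $\R^N$ and a vector $\lambda\in\R^N$, consider the
nonsymmetric operator
\[ \Lop_\lambda\phi=\Delta\phi+2\lambda\cdot\nabla\phi+(|\lambda|^2+\mu(x))\phi. \]
Its \textit{periodic principal eigenvalue} $k_\lambda=k_\lambda(\mu)$ is the only real number for
which $-\Lop_\lambda\phi=k_\lambda\phi$ has a positive periodic solution. This solution is unique
up to a factor and lies in $W^{2,p}_{loc}$ for all finite $p$. Once normalized, it depends
continuously on $\lambda$ in $\mathcal{C}^1$.

Periodic means $L\Z^N$-periodic, unless another lattice is specified. We write $\av{g}$ for the
mean of a periodic function and $\|g\|_p=\av{|g|^p}^{1/p}$. The measure $|\Omega|$ and the
perimeter $\Per(\Omega)$ of a periodic set are taken on the torus $\R^N/L\Z^N$. Given a contrast
$B>0$ and a fraction $m\in(0,1)$, the admissible growth rates are
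\[ \F=\big\{\mu=1-B(1-\theta),\ \ \theta \hbox{ periodic and measurable},\
0\leq\theta\leq1,\ \av{\theta}=m\big\}. \]
They all have the mean $\overline{\mu}=1-(1-m)B$. When $\theta=1_\Omega$, we call $\Omega$ a
\textit{habitat} and we write $\mu=\mu_\Omega$; thus a habitat always satisfies $|\Omega|=mL^N$.
General bounds $\mu^-\leq\mu\leq\mu^+$ with $\mu^+>0$ reduce to this setting by scaling: take
$B=1-\mu^-/\mu^+$, replace $L$ by $L\sqrt{\mu^+}$ and divide the speeds by $\sqrt{\mu^+}$.

We write $X\asymp Y$ when $cY\leq X\leq CY$. The positive constants $c$ and $C$ may change from
line to line, and depend only on the parameters allowed in the statement under consideration.

\subsection{The link with biological invasions}

The eigenvalues $k_\lambda$ describe the large time behaviour of the Fisher-KPP equation
\[ \partial_tu-\Delta u=u(\mu(x)-u),\qquad t>0,\ x\in\R^N. \]
The population persists if and only if $k_0(\mu)<0$ \cite{BHR1}. In that case, the minimal speed
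of the pulsating fronts in the direction $e\in\Sph^{N-1}$ is \cite{BHR2,Weinberger}
\[ c^*_e(\mu)=\inf_{t>0}\frac{-k_{te}(\mu)}{t}. \]
We set $c^*_e(\mu)=0$ when $k_0(\mu)\geq0$. A population which is initially localized occupies at
time $t$ a region asymptotic to $tW(\mu)$, where
\[ W(\mu)=\{x\in\R^N,\ x\cdot e\leq c^*_e(\mu)\hbox{ for all } e\in\Sph^{N-1}\} \]
(see \cite{GF,Weinberger,BHN}). These results are usually stated for regular coefficients; for a
measurable $\mu$ we take the formulas as definitions.

Since Skellam \cite{Skellam}, a planar invasion has been measured by the growth rate of the
square root of the invaded area. Accordingly, we define the \textit{mean spreading speed}
$\wb(\mu)$ as the radius of the ball which has the same volume as $W(\mu)$. In the fully
favourable medium $\mu\equiv1$, all these speeds are equal to $2$. Our aim is to find how close to
$2$ they can be in $\F$, and what this requires of the habitat.

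\subsection{Fragmentation and speed optimization in the plane}

Berestycki, Hamel and Roques \cite{BHR1} proved that Steiner symmetrization decreases $k_0$, so
that gathering the habitat helps persistence. In \cite{BHR2} they asked whether it also helps
invasion. Nadin \cite{Nadin} proved that it does when $N=1$. He gave a counterexample for an
oblique direction when $N\geq2$, and he raised two problems. The first one is to find a notion of
fragmentation which controls the speed in the plane. The second one is to describe the
minimizers of $k_\lambda$ under a pointwise and an integral constraint, as in $\F$.

The optimal shapes for persistence have been studied numerically and analytically
\cite{RH,LLNP,Verzini}. Less is known about the speed. Liang, Lin and Matano \cite{LLM} maximized
it among planar media which depend on one variable only, with no upper bound on $\mu$. Kinezaki,
Kawasaki and Shigesada \cite{KKS} compared stripes, islands and grids of corridors. To our
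knowledge, the size of the optimal loss of speed over all planar habitats was unknown. Our main
result determines it, with and without a bound on the perimeter, uniformly in the parameters.

\begin{thm}\label{thmplane}
Let $N=2$ and $m_0<1$. For all $B>0$, $L>0$, $m\in(0,m_0]$ and $n\geq2$, one has
\begin{align}
2-\sup_{\mu\in\F}\wb(\mu)&\asymp\min\big\{1,\ B,\ (mL)^{-4/5}\big\},\label{law1}\\
2-\sup_{\Per(\Omega)\leq nL}\wb(\mu_\Omega)&\asymp
\min\big\{1,\ B,\ (mL)^{-4/5}+n^{-4/3}\big\},\label{law2}
\end{align}
with constants depending only on $m_0$. The same estimates hold with the slowest speed
$\min_e c^*_e$ in place of $\wb$.
\end{thm}

Thus the perimeter does control the speed in the plane, but in the direction opposite to the one
suggested by dimension $1$. Allowing more boundary reduces the optimal loss, until $n$ reaches
the order $(mL)^{3/5}$. A Steiner symmetric habitat has a perimeter at most $4L$. It therefore
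loses at least $c\min\{1,B\}$ however large $L$ is, while the loss of the best habitats tends to
$0$. The same is true of a disc, of its complement and of a stripe parallel to an axis.

The exponents can be understood as follows. A corridor of width $r$ costs $r^{-2}$ in speed, and
an angle $\eps$ between the corridor and the direction of motion costs $\eps^2$. To serve all the
directions up to an angle $\eps$, one uses $\eps^{-1}$ closed lines of the torus, of typical
length $L\eps^{-1/2}$. The area constraint gives $r\approx mL\eps^{3/2}$, and the two costs
balance when $r\approx\eps^{-1}\approx(mL)^{2/5}$. The substance of Theorem \ref{thmplane} is that
no other geometry does better. In particular, bending the corridors or making them overlap does
not even gain a logarithmic factor.

The length $(mL)^{2/5}$ is in fact present in every nearly optimal habitat.

\begin{cor}\label{corgrain}
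Let $N=2$, $m_0<1$, $C_0>0$ and $\kappa\in(0,1)$. There exist $c_1,c_2>0$ with the following
property. Let $m\leq m_0$ and $\ell=(mL)^{2/5}$, and assume that $\ell^{-2}\leq c_1\min\{1,B\}$
and $2-\wb(\mu_\Omega)\leq C_0\ell^{-2}$. Then

1) $\Per(\Omega)\geq c_1|\Omega|/\ell$,

2) the set of the points $x$ such that $\Omega$ fills at least a proportion $1-\kappa$ of the disc
of center $x$ and radius $c_2\ell$ has measure at least $c_1|\Omega|$.
\end{cor}

\subsection{The law in higher dimension}

When $N\geq3$, the possible overlap of the corridors leads to the Kakeya problem. A
$\delta$-\textit{tube} is the $\delta$-neighbourhood of a unit segment. Consider the following
statement.

\medskip

\noindent $(K_N)$ \textit{For all $\gamma>0$, there exist $c>0$ and $Q\geq1$ such that the
following holds for all $\delta,\sigma\in(0,1]$. If $\mathbb{T}$ is a family of $\delta$-tubes of
$\R^N$ with $\delta$-separated directions, and if a measurable set $A\subset\R^N$ satisfies
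$|A\cap T|\geq\sigma|T|$ for all $T\in\mathbb{T}$, then
$|A|\geq c\,\delta^\gamma\sigma^Q\sum_{T\in\mathbb{T}}|T|$.}

\medskip

The case $Q=N$ is the Kakeya maximal conjecture. Wang and Zahl proved $(K_3)$ in
\cite[Theorem 1.2]{WZ}. They state it for small $\delta$ and for tubes contained in a unit ball.
The general form follows by sorting the tubes into unit balls with bounded overlap, since the
number of tubes is bounded when $\delta$ is bounded below.

\begin{thm}\label{thmhigh}
Let $N\geq3$, and fix $B>0$ and $m\in(0,1)$. Then
$2-\sup_\F\wb\leq CL^{-2N/(2N+1)}$. If $(K_N)$ holds, and in particular if $N=3$, then
\[ 2-\sup_{\mu\in\F}\wb(\mu)=L^{-\frac{2N}{2N+1}+o(1)}\quad\hbox{as }L\to+\infty. \]
\end{thm}

A proof of the Kakeya conjecture in all dimensions has recently been announced (see the
introduction of \cite{Kulkarni}). We do not use it, and the second assertion is conditional for
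$N\geq4$.

\subsection{Propagation in a prescribed direction}

We now turn to the minimization of $k_\lambda$. Here the lattice of periods $\Lambda$ is
arbitrary. Let $\Lambda^*=\{\xi\in\R^N,\ \xi\cdot a\in2\pi\Z\hbox{ for all }a\in\Lambda\}$ and
\begin{equation}\label{defeta}
\eta(\lambda)^2=\min_{\xi\in\Lambda^*\setminus\{0\}}
\Big(|\xi|^2+\frac{(\lambda\cdot\xi)^2}{|\xi|^2}\Big).
\end{equation}
For $\mu\in\F$, the number $-k_\lambda(\mu)$ lies between $|\lambda|^2+\overline{\mu}$ and
$|\lambda|^2+1$. We compute the distance from its optimal value to both ends of this interval.

\begin{thm}\label{thmdir}
For all $N\geq1$, all lattices $\Lambda$, all $B>0$, $\lambda\in\R^N$ and $e\in\Sph^{N-1}$,
\begin{align}
|\lambda|^2+1+\inf_{\mu\in\F}k_\lambda(\mu)&\asymp\min\{B,\ \eta(\lambda)^2\},\label{dir1}\\
-|\lambda|^2-\overline{\mu}-\inf_{\mu\in\F}k_\lambda(\mu)&\asymp
\min\{B,\ B^2/\eta(\lambda)^2\},\label{dir2}\\
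2-\sup_{\mu\in\F}c^*_e(\mu)&\asymp\min\{1,\ B,\ \eta(e)^2\},\label{dir3}
\end{align}
with constants depending only on $N$ and $m$. These orders are reached by the layered habitat
$\Omega_\xi=\{x,\ \xi\cdot x\in(-\pi m,\pi m)+2\pi\Z\}$, where $\xi$ is a minimizer in
(\ref{defeta}), with $\lambda=e$ in the case of (\ref{dir3}).
\end{thm}

\begin{cor}\label{cordioph}
Let $N\geq2$ and $\Lambda=L\Z^N$. Fix $B$, $m$ and $e$, and let $L\to+\infty$.

1) If $e$ is orthogonal to a nonzero integer vector, then $2-\sup_\F c^*_e\asymp L^{-2}$.

2) For almost every $e$, one has $2-\sup_\F c^*_e=L^{-2N/(N+1)+o(1)}$.

3) If $N=2$ and $e$ has an irrational slope, then $\sup_\Omega c^*_e(\mu_\Omega)\to2$, and every
family of habitats such that $c^*_e(\mu_{\Omega_L})\to2$ satisfies $\Per(\Omega_L)/L\to+\infty$.
\end{cor}

Hence fragmentation is also forced by a single irrational direction. Our results give orders of
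magnitude. We do not determine the exact optimal sets or the best constants, and we leave open
whether the factor $L^{o(1)}$ can be removed from Theorem \ref{thmhigh}.

All the upper bounds on the speed start from the formula for $k_\lambda$ proved in \cite{Nadin}.
It attaches to each direction $e$ a probability density $\rho_e$ which, if the speed is close to
$2$, lives in the habitat and is almost transported along $e$. We then prove that the mean of
these densities is almost uniform, unless the torus is large enough. The last step of this
argument is the $L^2$ computation of the velocity averaging lemma of Golse, Lions, Perthame and
Sentis \cite{GLPS}. As in \cite{GSR}, the difficulty is that the natural bounds are in $L^1$ and
allow concentration. We overcome it in the plane by truncating a stream function, and in higher
dimension by applying $(K_N)$ inside a small cap of directions.

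\section{Two formulas for the principal eigenvalue and a lemma on lattices}

Throughout the paper, $\chi\geq0$ is a smooth even function of integral $1$, supported in the
unit ball, and $g^R$ is the convolution of $g$ with $R^{-N}\chi(\cdot/R)$. The measure $de$ on
$\Sph^{N-1}$ has total mass $1$. For $\mu\in\F$, we set
\[ \D(\lambda)=k_\lambda(\mu)+|\lambda|^2+1. \]
Sections \ref{secenergy} and \ref{sectest} hold for any lattice.

\subsection{The energy identity}\label{secenergy}

The next identity is the variational formula of \cite[Theorem 2.1]{Nadin}, written at its
minimizer. It goes back to \cite{DV,Holland}, and the change of unknowns is due to Heinze
\cite{Heinze}. We recall the short proof.

\begin{prop}\label{propenergy}
Let $\phi$ and $\tilde\phi$ be the principal eigenfunctions of $\Lop_\lambda$ and of its adjoint
$\Lop_{-\lambda}$, with $\av{\phi\tilde\phi}=1$. Set $\rho=\rho_\lambda=\phi\tilde\phi$,
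$v=\frac12\nabla\ln(\phi/\tilde\phi)$ and $j=\rho v$. Then
\begin{gather}
\lambda\cdot\nabla\rho+\nabla\cdot j=0,\label{transport}\\
\D(\lambda)=\av{|\nabla\sqrt\rho|^2}+\av{\rho|v|^2}+B\av{(1-\theta)\rho}.\label{energy}
\end{gather}
\end{prop}

\noindent{\bf Proof.} The eigenfunctions satisfy
\[ -\Delta\phi-2\lambda\cdot\nabla\phi+B(1-\theta)\phi=\D(\lambda)\phi,\qquad
-\Delta\tilde\phi+2\lambda\cdot\nabla\tilde\phi+B(1-\theta)\tilde\phi=\D(\lambda)\tilde\phi. \]
Hence $2\nabla\cdot j=\tilde\phi\Delta\phi-\phi\Delta\tilde\phi=-2\lambda\cdot\nabla\rho$. Testing
(\ref{transport}) against $\ln(\phi/\tilde\phi)$ gives
$\av{\rho\,\lambda\cdot v}=-\av{\rho|v|^2}$. Now multiply the first equation by $\tilde\phi$ and
take the mean. Since $\nabla\phi\cdot\nabla\tilde\phi=|\nabla\sqrt\rho|^2-\rho|v|^2$ and
$\tilde\phi\nabla\phi=\frac12\nabla\rho+\rho v$, we obtain (\ref{energy}). $\Box$

\bigskip

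In particular $\D(\lambda)>0$. By the Cauchy-Schwarz inequality, if $\D(\lambda)\leq\eps^2$, then
\begin{equation}\label{bounds}
\av{\rho|v|^2}\leq\eps^2,\qquad\|j\|_1\leq\eps,\qquad\|\nabla\rho\|_1\leq2\eps,\qquad
\av{\theta\rho}\geq1-\eps^2/B.
\end{equation}
We will often use the consequence $\|\rho^R-\rho\|_1\leq2R\eps$.

\subsection{Test functions and corridors}\label{sectest}

The function $\ln\phi$ satisfies
$\Delta\ln\phi+|\lambda+\nabla\ln\phi|^2+\mu=-k_\lambda$. Multiply this equation by $\alpha^2$,
where $\alpha$ is periodic and Lipschitz with $\av{\alpha^2}=1$, and integrate by parts. As
$\av{\alpha\nabla\alpha}=0$, we get
\begin{equation}\label{test}
-k_\lambda=\av{\mu\alpha^2}-\av{|\nabla\alpha|^2}
+\av{|\alpha(\lambda+\nabla\ln\phi)-\nabla\alpha|^2}.
\end{equation}
The principal eigenfunction of $\Lop_0$ as a test function gives $k_\lambda\leq k_0$. The choice
$\alpha=1$ gives $-k_\lambda\geq|\lambda|^2+\overline\mu$. Therefore $\D(\lambda)\leq B$, and
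$c^*_e\geq2\sqrt{\overline\mu}\geq2-2B$ if $B<1$. On the other hand,
$0<c^*_e\leq-k_e=2-\D(e)$ if $k_0<0$. In all cases,
\begin{equation}\label{trivial}
\min\{2,\D(e)\}\leq2-c^*_e\leq2\min\{1,B\}.
\end{equation}

Assume that $\alpha$ is invariant under the translations of a linear subspace $V$, and denote by
the index $V$ the orthogonal projection on $V$. Then $\av{\alpha^2\nabla_V\ln\phi}=0$, so that the
$V$-component of the last term of (\ref{test}) satisfies
\begin{equation}\label{testV}
\av{\alpha^2|\lambda_V+\nabla_V\ln\phi|^2}\geq|\lambda_V|^2.
\end{equation}

\begin{lem}\label{lemcorridor}
Assume that $\mu\in\F$ is equal to $1$ on the $r$-neighbourhood of $V+\Lambda$. Then, with
$C=C(N)$,
\[ \D(\lambda)\leq|\lambda-\lambda_V|^2+Cr^{-2}\quad\hbox{and}\quad
2-c^*_e\leq2|e-e_V|^2+Cr^{-2}. \]
\end{lem}

\noindent{\bf Proof.} Take $\alpha$ proportional to $(r-\mathrm{dist}(\cdot,V+\Lambda))_+$. The
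$r$-neighbourhood of $V+\Lambda$ is covered by $C$ translates of its $r/2$-neighbourhood, so that
$\av{|\nabla\alpha|^2}\leq q:=Cr^{-2}$. By (\ref{test}) and (\ref{testV}),
$-k_\lambda\geq1-q+|\lambda_V|^2$, which is the first inequality. If $q<1$, it gives $k_0<0$ and
\[ c^*_e\geq2|e_V|\sqrt{1-q}\geq2|e_V|^2(1-q)\geq2-2|e-e_V|^2-2q. \]
If $q\geq1$, the second inequality follows from $c^*_e\geq0$. $\Box$

\subsection{Lattice vectors close to a given direction}

Let $N\geq2$ and $0<\eps\leq1$. For $e\in\Sph^{N-1}$, define the norm
\[ \|a\|_e=\max\big\{\eps^{1-1/N}|a\cdot e|,\ \eps^{-1/N}|a-(a\cdot e)e|\big\}. \]
Let $\tau(e)$ be the least $t$ such that $\Z^N$ contains $N$ independent vectors of norm at most
$t$. The first part of the next lemma is a standard estimate of the geometry of numbers, close to
those used for the periodic Lorentz gas in \cite{BGW}.

\begin{lem}\label{lemlattice}
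With $C=C(N)$, one has $\int\tau(e)\,de\leq C$. Moreover, for all $e$ and all periodic Lipschitz
functions $g$,
\begin{equation}\label{poincare}
\|g-\av{g}\|_1\leq CL\,\tau(e)\,\eps^{1/N}\big(\eps^{-1}\|\partial_eg\|_1+\|\nabla g\|_1\big).
\end{equation}
\end{lem}

\noindent{\bf Proof.} By Mahler's transference theorem \cite[Chapter VIII]{Cassels}, the product
of $\tau(e)$ by the least dual norm of a nonzero integer vector is at most $N!$. The dual norm of
$k$ is $\eps^{1/N-1}|k\cdot e|+\eps^{1/N}|k-(k\cdot e)e|$. Thus, if $\tau(e)>t$, there exists
$k\in\Z^N\setminus\{0\}$ such that
\[ |k|\leq C\eps^{-1/N}/t\quad\hbox{and}\quad|k\cdot e|\leq C\eps^{1-1/N}/t. \]
For a given $k$, the second condition defines a set of directions of measure at most
$C\eps^{1-1/N}/(t|k|)$. As $\sum_{0<|k|\leq R}|k|^{-1}\leq CR^{N-1}$, we get
$\meas\{\tau>t\}\leq Ct^{-N}$. This proves the first assertion.

Let $a_1,\dots,a_N\in\Z^N$ be independent, with $\|a_i\|_e\leq\tau(e)$. The mean of
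$g(x+L\sum s_ia_i)$ over $s\in[0,1]^N$ is $\av{g}$. Indeed, for all $k\in\Z^N\setminus\{0\}$, some
$k\cdot a_i$ is a nonzero integer, so that this averaging cancels all the nonconstant Fourier
modes. Hence $\|g-\av{g}\|_1\leq L\sum_i\|a_i\cdot\nabla g\|_1$. Splitting $a_i$ along $e$ and
$e^\perp$ gives (\ref{poincare}). $\Box$

\begin{lem}\label{lemgood}
If $\mu\in\F$ and $2-\wb(\mu)\leq\eps^2/(2N)$, then there exists $E\subset\Sph^{N-1}$ such that
$\meas(E)\geq1/4$, and $\D(e)\leq\eps^2$ and $\tau(e)\leq C(N)$ for all $e\in E$.
\end{lem}

\noindent{\bf Proof.} As $\wb>0$, one has $k_0<0$. The radius of $W$ in the direction $e$ is at
most $c^*_e\leq2-\D(e)<2$. Therefore
\[ 2^N-N2^{N-1}(2-\wb)\leq\wb^N\leq\int(2-\D(e))^Nde\leq2^N-2^{N-1}\int\D(e)\,de. \]
Thus $\int\D(e)\,de\leq\eps^2/2$. We conclude by Markov's inequality and
Lemma \ref{lemlattice}. $\Box$

\section{Construction of the networks of corridors}

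Periodic networks of rational lines have been used to prescribe the shape of effective fronts,
see for example \cite{JTY}. The balance between the length of a network and its detours has been
studied, for other networks, by Aldous and Lando \cite{AL}. Here the lines also have to be given a
width.

\begin{prop}\label{propnetwork}
Let $N\geq2$ and $0<\eps\leq1$. There exists a habitat $\Omega$ such that, with $C=C(N)$,
\[ 2-\wb(\mu_\Omega)\leq2-\min_ec^*_e(\mu_\Omega)\leq
C\big(\eps^2+\eps^{-2-2/N}m^{-2/(N-1)}L^{-2}\big). \]
If $N=2$, then moreover $\Per(\Omega)\leq CL\eps^{-3/2}$.
\end{prop}

\noindent{\bf Proof.} Take a maximal $\eps$-separated subset of $\Sph^{N-1}$. The open caps of
radius $\eps/2$ around its points are disjoint and have measure at least $c\eps^{N-1}$. In each
cap, choose $e_i$ such that $\tau_i=\tau(e_i)$ does not exceed the mean of $\tau$ on this cap.
Then $\sum\tau_i\leq C\eps^{1-N}$ by Lemma \ref{lemlattice}, and every unit vector is within
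$2\eps$ of some $e_i$.

Expand $N\tau_i\eps^{1/N-1}e_i$ on $N$ independent integer vectors of norm at most $\tau_i$, and
round the coefficients. This gives $a_i\in\Z^N$ such that
\[ \|a_i-N\tau_i\eps^{1/N-1}e_i\|_{e_i}\leq N\tau_i/2. \]
Hence $a_i\neq0$, the angle between $a_i$ and $e_i$ is at most $\eps$, and
$|a_i|\leq C\tau_i\eps^{1/N-1}$. It follows that $S:=\sum|a_i|\leq C\eps^{1/N-N}$.

Let $\Omega$ be the $r$-neighbourhood of $\bigcup_i(\R a_i+L\Z^N)$. On the torus, it is the image
of a union of cylinders of radius $r$ and lengths $L|a_i|$. Its measure is thus continuous in $r$
and at most $Cr^{N-1}LS$. We choose $r$ such that $|\Omega|=mL^N$, and then
\[ r\geq c\,m^{1/(N-1)}L\,\eps^{1+1/N}. \]
Every unit vector is within $3\eps$ of one of the lines $\R a_i$, so that
Lemma \ref{lemcorridor} gives the bound on $\min_ec^*_e$. The set $W$ contains the ball of radius
$\min_ec^*_e$, which gives the bound on $\wb$. If $N=2$, then $\Per(\Omega)\leq2LS$. $\Box$

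\section{Proof of Theorem \ref{thmplane} and of Corollary \ref{corgrain}}

In this section $N=2$.

\subsection{An averaging estimate}

The next proposition is the main step. It shows that the mean of the densities $\rho_e$ is almost
uniform at all the scales much larger than $L\eps^{3/2}$.

\begin{prop}\label{propaverage}
Let $\mu$, $\eps$ and $E$ be as in Lemma \ref{lemgood}, and let $\rb$ be the mean of $\rho_e$ over
$e\in E$. For all $R>0$ and $M\geq1$, one can write $\rb^R=1+g+h$, where
\[ \|g\|_1\leq C\Big(\frac1M+\eps\Big),\qquad
\|h\|_2^2\leq C\Big(\eps+\frac{ML\eps^{3/2}}{R}\Big), \]
and $C$ is an absolute constant.
\end{prop}

\noindent{\bf Proof.} In the first three steps $e\in E$ is fixed, and $\nu$ is the image of $e$ by
the rotation of angle $\pi/2$.

\smallskip

{\bf The stream function.} By (\ref{transport}), the continuous field $(\rho-1)e+j-\av{j}$ is
divergence free, and its mean is $0$. Hence there is a periodic $\mathcal{C}^1$ function $\psi$,
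with $\av\psi=0$, such that
\begin{equation}\label{stream}
\partial_\nu\psi=\rho-1+(j-\av{j})\cdot e,\qquad\partial_e\psi=-(j-\av{j})\cdot\nu.
\end{equation}
By (\ref{bounds}), $\|\partial_\nu\psi\|_1\leq4$ and $\|\partial_e\psi\|_1\leq2\eps$. Thus
(\ref{poincare}) gives $\|\psi\|_1\leq CL\sqrt\eps$.

\smallskip

{\bf Truncation.} Set
\[ d=ML\sqrt\eps,\qquad A=\{|\psi|>d\},\qquad\psi^\flat=\max\{-d,\min\{\psi,d\}\}. \]
Then $\av{1_A}\leq C/M$ and $\nabla\psi^\flat=1_{A^c}\nabla\psi$ almost everywhere. As
$\psi-\psi^\flat$ is periodic, $\av{1_A\partial_\nu\psi}=0$, and (\ref{stream}) yields
$\av{1_A\rho}\leq\av{1_A}+2\eps$. Therefore the function
\[ g_e:=\rho-1-\partial_\nu\psi^\flat=1_A(\rho-1)-1_{A^c}(j-\av{j})\cdot e \]
satisfies $\|g_e\|_1\leq C(1/M+\eps)$.

\smallskip

{\bf Two bounds in $L^2$.} Let $\zeta=\zeta_e=(\psi^\flat)^R$ and $X=1+d/R$. Since
$|\psi^\flat|\leq d$, one has $\|\nabla\zeta\|_\infty\leq CX$. We claim that
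\begin{equation}\label{L2bounds}
\|\partial_\nu\zeta\|_2^2\leq CX\quad\hbox{and}\quad\|\partial_e\zeta\|_2^2\leq CX\eps^2.
\end{equation}
The first bound follows from $\|\partial_\nu\zeta\|_1\leq4$. For the second one, introduce the
nonnegative functions
\[ p=(1_{A^c}\rho)^R,\qquad y=(1_{A^c}\rho|v|)^R,\qquad q=(\rho|v|^2)^R. \]
Multiplying (\ref{stream}) by $1_{A^c}$ and mollifying, we find
\[ p\leq|\partial_\nu\zeta|+2+y\leq CX+y\quad\hbox{and}\quad|\partial_e\zeta|\leq y+\eps. \]
The Cauchy-Schwarz inequality gives $y^2\leq pq\leq(CX+y)q$, whence $y\leq q+C\sqrt{Xq}$. At the
points where $q\leq X$, we deduce that $|\partial_e\zeta|\leq\eps+C\sqrt{Xq}$. At the other
points, $|\partial_e\zeta|\leq CX\leq C\sqrt{Xq}$. As $\av{q}\leq\eps^2$, the claim follows.

\smallskip

{\bf Averaging over the directions.} Let $g$ and $h$ be the means over $e\in E$ of $g_e^R$ and of
$\partial_\nu\zeta_e$. Both integrands depend continuously on $e$. Then $\rb^R=1+g+h$, the
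function $g$ satisfies the required bound, and $\av{h}=0$. For a frequency $\xi\neq0$, set
$\omega(\xi,e)=(\xi\cdot\nu)^2+\eps^{-2}(\xi\cdot e)^2$. One has
\[ \int_{\Sph^1}\frac{(\xi\cdot\nu)^2}{\omega(\xi,e)}\,de
=\frac1{2\pi}\int_0^{2\pi}\frac{dt}{1+\eps^{-2}\tan^2t}=\frac{\eps}{1+\eps}. \]
By the Cauchy-Schwarz inequality, the Fourier coefficients of $h$ satisfy
\[ |\hat h(\xi)|^2\leq16\Big(\int_E|\xi\cdot\nu|\,|\hat\zeta_e(\xi)|\,de\Big)^2
\leq16\,\eps\int_E\omega(\xi,e)|\hat\zeta_e(\xi)|^2de. \]
Summing over $\xi$ and using (\ref{L2bounds}), we get $\|h\|_2^2\leq C\eps X$, which is the
required bound. $\Box$

\subsection{The role of the perimeter}

A habitat of small perimeter leaves large regions which contain only small pieces of it. The
densities $\rho_e$ cannot concentrate on these pieces, because they would have to cross the gaps
between them.

\begin{lem}\label{lemper}
Let $m\leq m_0<1$, $n\geq2$, and let $\mu=\mu_\Omega$ with $\Per(\Omega)\leq nL$. For all
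$0<s\leq s_0(m_0)$, there exists a periodic Lipschitz function $f$ such that
\[ 0\leq f\leq1,\qquad\av{f}\geq\frac{1-m_0}{8},\qquad\|\nabla f\|_\infty\leq\frac{Cn}{s^2L}, \]
and $\av{f\rho_e}\leq C(s+\eps)+\eps^2/B$ whenever $|e|=1$ and $\D(e)\leq\eps^2$. Here $C$ is an
absolute constant.
\end{lem}

\noindent{\bf Proof.} Cut the torus into open squares $Q$ of side $r=L/\lceil n/s^2\rceil$. The
squares in which the relative perimeter $\Per(\Omega;Q)$ exceeds $sr$ form a proportion at most
$s$ of the torus. In the other ones, the relative isoperimetric inequality gives
\[ \min\{|\Omega\cap Q|,|Q\setminus\Omega|\}\leq Cr\,\Per(\Omega;Q)\leq C_1sr^2. \]
Call $Q$ \textit{bare} if $\Per(\Omega;Q)\leq sr$ and $|\Omega\cap Q|\leq C_1sr^2$. The part of
$\Omega^c$ which lies outside the bare squares is a proportion at most $(1+C_1)s$ of the torus.
Hence, for $s_0$ small, the bare squares form a proportion at least $(1-m_0)/2$. For each of them,
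take $f_Q$ with values in $[0,1]$, vanishing outside $Q$, equal to $1$ on the concentric square of
side $r/2$, and such that $|\nabla f_Q|\leq4/r$. Then $f=\sum f_Q$ has the first three properties.

Let $e=(e_1,e_2)$. Exchanging the coordinates if necessary, we may assume that
$|e_1|\geq1/\sqrt2$. For a bare square $Q=I\times I'$, let $Z_Q$ be the set of the $x_1\in I$ such
that the section $\{x_2\in I',\ (x_1,x_2)\in\Omega\}$ has positive measure. For such an $x_1$,
either the section has full measure, or $1_\Omega(x_1,\cdot)$ has a variation at least $1$ in
$I'$. By slicing,
\[ |Z_Q|\leq|\Omega\cap Q|/r+\Per(\Omega;Q)\leq Csr. \]
Define two periodic functions by setting, on each bare square,
\[ G(x)=f_Q(x)\,|Z_Q\cap(-\infty,x_1)|,\qquad F(x)=f_Q(x)1_{Z_Q}(x_1), \]
and $G=F=0$ elsewhere. Then $G$ is Lipschitz and $|\nabla G-(F,0)|\leq Cs$. Testing
(\ref{transport}) against $G$ gives $\av{(\rho_e\,e+j)\cdot\nabla G}=0$, whence
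$\av{F\rho_e}\leq C(s+\eps)$. Lastly, $F\geq0$, and $F=f$ almost everywhere in $\Omega$. Thus
$\av{f\rho_e}\leq\av{F\rho_e}+\av{1_{\Omega^c}\rho_e}$, and (\ref{bounds}) ends the proof. $\Box$

\subsection{End of the proofs}

\noindent{\bf Proof of Theorem \ref{thmplane}.} As $\min_ec^*_e\leq\wb$, it is enough to bound
$2-\min_ec^*_e$ from above for one habitat, and $2-\wb$ from below for all $\mu$.

\smallskip

{\bf Upper bounds on the loss.} Take $\eps=\max\{(mL)^{-2/5},(C/n)^{2/3}\}$, where $C$ is the
constant of Proposition \ref{propnetwork}. If $\eps\leq1$, this proposition gives a habitat with
$\Per(\Omega)\leq nL$ and $2-\min_ec^*_e\leq C\eps^2$. If $\eps>1$, take a stripe parallel to an
axis, whose perimeter is $2L$. In both cases the loss is also at most $2\min\{1,B\}$, by
(\ref{trivial}). This proves the upper bound in (\ref{law2}), and the one in (\ref{law1}) follows
by taking $n$ large.

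\smallskip

{\bf Lower bound in (\ref{law1}).} Let $\mu\in\F$ and $\eps^2=4(2-\wb(\mu))>0$. We may assume that
$\eps^2\leq c_0\min\{1,B\}$, for a small $c_0=c_0(m_0)$. Set $\gamma=1-m_0$ and apply
Proposition \ref{propaverage} with $R=\gamma/(16\eps)$. By (\ref{bounds}),
\[ 1-\frac{\eps^2}{B}-\frac\gamma8\leq\av{\theta\,\rb^R}\leq m+\|g\|_1+\sqrt m\,\|h\|_2. \]
We choose $M$ large and $c_0$ small, depending only on $m_0$, so that
$\eps^2/B+\|g\|_1\leq3\gamma/8$. Then
\[ \gamma^2/4\leq m\|h\|_2^2\leq C(\eps+mL\eps^{5/2}). \]
For $c_0$ small, this gives $\eps^2\geq c(mL)^{-4/5}$.

\smallskip

{\bf Lower bound in (\ref{law2}).} Assume moreover that $\mu=\mu_\Omega$ and
$\Per(\Omega)\leq nL$. Take $f$ from Lemma \ref{lemper}, and apply Proposition \ref{propaverage}
with $R=s^3L/n$ and $M=1/s$. Since $|f^R-f|\leq R\|\nabla f\|_\infty\leq Cs$, we get
\[ \frac\gamma8-\|g\|_1-\|h\|_2\leq\av{f\rb^R}\leq\av{f\rb}+Cs\leq C(s+\eps)+\frac{\eps^2}B. \]
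For $s$ and $c_0$ small, depending only on $m_0$, it follows that $\|h\|_2\geq\gamma/16$. Hence
$c\leq\eps+n\eps^{3/2}$, and $\eps^2\geq cn^{-4/3}$ for $c_0$ small. Together with the previous
step, this proves (\ref{law2}). $\Box$

\bigskip

\noindent{\bf Proof of Corollary \ref{corgrain}.} We may assume that $\Per(\Omega)$ is finite in
1). Apply (\ref{law2}) with $n=\max\{2,\Per(\Omega)/L\}$. If $c_1$ is small, we get
$n\geq c\ell^{3/2}>2$. As $\ell^{5/2}=mL$, this reads $\Per(\Omega)\geq c\,mL^2/\ell$, which is
1).

For 2), set $\eps^2=4C_0\ell^{-2}$ and $R=\kappa/(32\eps)=c_2\ell$. Let $U(x)$ be the proportion
of $\Omega^c$ in the disc of center $x$ and radius $R$. By (\ref{bounds}),
$\av{U\rb^R}\leq\eps^2/B+4R\eps\leq\kappa/4$ if $c_1$ is small. Hence the set
$G=\{U\leq\kappa\}$ satisfies $\av{1_G\rb^R}\geq3/4$. In Proposition \ref{propaverage}, choose $M$
such that $\|g\|_1\leq1/4$, which is possible for $c_1$ small. As
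$\|h\|_2^2\leq C(\eps+L\eps^{5/2})\leq C/m$, we obtain
\[ \frac12\leq\av{1_G}+C\sqrt{\av{1_G}/m}. \]
Thus $\av{1_G}\geq cm$. $\Box$

\section{Proof of Theorem \ref{thmhigh}}

A direct use of $(K_N)$ would only show that the habitat occupies a fraction $L^{-o(1)}$ of the
space, which says nothing when $m$ is fixed. We first use the $L^2$ averaging argument to replace
the habitat by a much smaller set, at the price of keeping only a small cap of directions. We then
apply $(K_N)$ to this set after an anisotropic dilation.

We will use $(K_N)$ in the following form. Let $Z$ be a measurable subset of the closed unit ball
of $\R^{N-1}$, let $\delta\leq1$, and assume that, for each $z\in Z$, the set $A\subset\R^N$ fills
at least a proportion $\sigma$ of some translate of
$\{(tz+u,t),\ |t|\leq1,\ |u|\leq\delta\}$. Then
\begin{equation}\label{kakeya}
|A|\geq c\,\delta^\gamma\sigma^Q|Z|.
\end{equation}
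Indeed, a maximal $C\delta$-separated subset of $Z$ has at least $c|Z|\delta^{1-N}$ points, and
the corresponding directions are $\delta$-separated. Each of the above cylinders is covered by
three $\delta$-tubes parallel to its axis, and $A$ fills a proportion $c\sigma$ of one of them.

\bigskip

\noindent{\bf Proof of Theorem \ref{thmhigh}.} The upper bound is Proposition \ref{propnetwork}
with $\eps=L^{-N/(2N+1)}$ if $L\geq1$, and it is obvious if $L<1$. Assume now that $(K_N)$ holds
and that, for some $\kappa>0$ and some arbitrarily large $L$, there exists $\mu\in\F$ such that
\[ 2-\wb(\mu)\leq L^{-\frac{2N}{2N+1}-\kappa}=:\frac{\eps^2}{2N}. \]
Then $\eps\to0$, and there exists $\beta\in(0,1)$, depending only on $\kappa$ and $N$, such that
\begin{equation}\label{Lsmall}
L\leq\eps^{-2-1/N+\beta}
\end{equation}
for $L$ large. We will reach a contradiction. Let $E$ be given by Lemma \ref{lemgood}, and set
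\[ K=\eps^{-\beta/2},\qquad J=\lceil4\log_2(1/\eps)\rceil,\qquad b=\frac{c_0}{KJ},\qquad
\sigma=\frac{1-m}{4J}, \]
where $c_0>0$ is a small constant.

\smallskip

{\bf A function with a small norm.} For $0\leq i<J$, let $R_i=2^i$ and
$f_i=\theta^{R_i}-\theta^{2R_i}$. Then $|f_i|\leq1$ and $\|\nabla f_i\|_\infty\leq C/R_i$. As
$\theta^{2^J}$ has mean $m$ and a gradient bounded by $C\eps^4$, while $L\leq\eps^{-3}$, one has
$|\theta^{2^J}-m|\leq C\eps$. By (\ref{bounds}), for all $e\in E$,
\begin{equation}\label{telescope}
\sum_i\av{f_i\rho_e}\geq1-m-C\eps.
\end{equation}
For a unit vector $e_0$, define
\[ \tilde f_i(x)=\int_0^1f_i(x+tKR_ie_0)\,dt,\qquad F=\sum_i\tilde f_i. \]
The Fourier coefficients of $\tilde f_i$ satisfy
\[ |\hat{\tilde f}_i(\xi)|^2\leq C|\hat\theta(\xi)|^2\,R_i|\xi|\,
\min\big\{1,(KR_i\,\xi\cdot e_0)^{-2}\big\}, \]
because $|\hat\chi(\zeta)-\hat\chi(2\zeta)|^2\leq C|\zeta|$. For $\xi\neq0$, the mean over $e_0$
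of the last factor is at most $C/(KR_i|\xi|)$. Hence $\int\|\tilde f_i\|_2^2\,de_0\leq C/K$ and
$\int\|F\|_2^2\,de_0\leq CJ^2/K$.

Consider the cap of center $e_0$ and angular radius $\arctan b$. The proportion of $E$ in this cap
has a mean at least $1/4$ with respect to $e_0$. It is thus at least $1/8$ for a set of $e_0$ of
measure at least $1/8$. By Markov's inequality, we can fix such an $e_0$ for which moreover
$\|F\|_2^2\leq CJ^2/K$. Let $E_0$ be the part of $E$ in the corresponding cap.

\smallskip

{\bf A small set which is visited by all the densities of the cap.} Let $e\in E_0$, so that
$|e-e_0|\leq b$. By (\ref{transport}) and (\ref{bounds}), every periodic Lipschitz function $f$
satisfies $|\av{\rho_e\,\partial_{e_0}f}|\leq(b+\eps)\|\nabla f\|_\infty$. Applying this to the
translates of $f_i$ gives $|\av{(\tilde f_i-f_i)\rho_e}|\leq CK(b+\eps)$. For $c_0$ and $\eps$
small, (\ref{telescope}) then yields $\av{F\rho_e}\geq(1-m)/2$. Since $F\leq J$, the set
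$A=\{F\geq(1-m)/4\}$ satisfies
\begin{equation}\label{smallset}
\av{1_A}\leq CJ^2\eps^{\beta/2}\quad\hbox{and}\quad
\av{1_A\rho_e}\geq\sigma\ \hbox{ for all }e\in E_0.
\end{equation}

\smallskip

{\bf Tubes which are well filled by $A$.} For $e\in E$ and $R>0$, (\ref{transport}) and
(\ref{bounds}) give $\|\partial_e\rho_e^R\|_1\leq C\eps/R$. Together with
$\|\rho_e^R-\rho_e\|_1\leq2R\eps$ and the choice $R=\sqrt{|t|}$, this implies that
\begin{equation}\label{translation}
\|\rho_e(\cdot+te+y)-\rho_e\|_1\leq C\eps\big(\sqrt{|t|}+|y|\big)
\quad\hbox{for all }t\in\R,\ y\in\R^N.
\end{equation}
As $\|\nabla\rho_e^R\|_1\leq C/R$, inequality (\ref{poincare}) also gives
$\|\rho_e^R-1\|_1\leq CL\eps^{1/N}/R$. We set
\[ r=c_1\sigma/\eps,\qquad\ell=r^2,\qquad d=L\eps^{1/N}/(c_1\sigma), \]
with $c_1>0$ small, so that $\|\rho_e^d-1\|_1\leq\sigma/4$. By (\ref{Lsmall}),
$d\leq CJ\eps^{-2+\beta}$, whereas $b\ell\geq cJ^{-3}\eps^{-2+\beta/2}$. Hence, for $\eps$ small,
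\begin{equation}\label{scales}
\max\{d,r\}\leq b\ell\leq\ell.
\end{equation}

Take orthonormal coordinates $(x',x_N)$ in which $e_0$ is the last basis vector. The directions of
the cap are those of the vectors $(bz,1)$, $|z|\leq1$, and $E_0$ corresponds to a set $Z$ with
$|Z|\geq c$. For $|z|\leq1$, let
\[ T_z=\{(tbz+u,t),\ |t|\leq\ell,\ |u|\leq r\},\qquad
\Theta_z(x)=\frac{|A\cap(x+T_z)|}{|T_z|}. \]
Let $z\in Z$ and let $e\in E_0$ be the corresponding direction. For $c_1$ small,
(\ref{translation}) shows that a translation by a vector of $T_z$ changes $\rho_e$ by at most
$\sigma/4$ in $L^1$. Thus $\av{\Theta_z\rho_e}\geq3\sigma/4$ by (\ref{smallset}), and the set
$G_z=\{\Theta_z\geq\sigma/4\}$ satisfies $\av{1_{G_z}\rho_e}\geq\sigma/2$. Its closed
$d$-neighbourhood $G'_z$ satisfies $\av{1_{G'_z}\rho_e^d}\geq\sigma/2$, and therefore
\begin{equation}\label{dense}
\av{1_{G'_z}}\geq\sigma/4\quad\hbox{for all }z\in Z.
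\end{equation}

\smallskip

{\bf The Kakeya estimate.} Let $P=\{|x'|\leq3b\ell,\ |x_N|\leq2\ell\}$ and
$Z(x)=\{z\in Z,\ x\in G'_z\}$. The set of the pairs $(x,z)$ such that $x\in G'_z$ is closed, and
(\ref{dense}) shows that the mean of $|Z(x)|$ is at least $c\sigma$. By (\ref{scales}), for each
$z\in Z(x)$, the cylinder $x+P$ contains a translate of $T_z$ of which $A$ fills a proportion
$\sigma/4$. Dilate the variables $x'$ by $1/(b\ell)$ and the variable $x_N$ by $1/\ell$. We can
then apply (\ref{kakeya}) to the image of $A\cap(x+P)$, with
$\delta=r/(b\ell)\in[\eps,1]$ and $\gamma=\beta/4$. This gives
\[ \frac{|A\cap(x+P)|}{|P|}\geq c\,\eps^{\beta/4}\sigma^Q|Z(x)|. \]
Taking the mean in $x$, we get $\av{1_A}\geq c\,\eps^{\beta/4}J^{-Q-1}$. As $J$ is of order
$\ln(1/\eps)$, this contradicts (\ref{smallset}) for $\eps$ small. $\Box$

\section{Influence of the direction}

We come back to an arbitrary lattice $\Lambda$. Fix Schwartz functions $\omega$ on $\R^N$ and
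$\varpi$ on $\R$, of integral $1$, whose Fourier transforms are supported in the balls of center
$0$ and radius $1/8$. Set $\omega_K=K^N\omega(K\cdot)$.

\begin{lem}\label{lemequi}
Let $K,\gamma>0$, and assume that $|\lambda\cdot\xi|\geq\gamma|\xi|$ for all $\xi\in\Lambda^*$
such that $0<|\xi|\leq K$. Then the functions of Proposition \ref{propenergy} satisfy
$\|\rho*\omega_K-1\|_1\leq C(N)\|j\|_1/\gamma$.
\end{lem}

\noindent{\bf Proof.} Let $u=\rho*\omega_K$ and
$\tilde u(x)=\int u(x-t\lambda/(\gamma K))\varpi(t)\,dt$. By (\ref{transport}),
$\|\lambda\cdot\nabla u\|_1\leq CK\|j\|_1$, so that $\|\tilde u-u\|_1\leq C\|j\|_1/\gamma$. The
Fourier coefficients of $\tilde u$ vanish outside the symmetric convex set
\[ P=\{\xi,\ |\xi|\leq K/8,\ |\lambda\cdot\xi|\leq\gamma K/8\}. \]

We claim that $P\cap\Lambda^*$ lies on a line. Otherwise, it contains two independent vectors
$\xi_1$ and $\xi_2$. Their span contains a vector $\zeta$ such that $\lambda\cdot\zeta=0$ and
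$|\zeta|=K/2$. Rounding the coordinates of $\zeta$ in the basis $(\xi_1,\xi_2)$, we find
$\xi\in\Lambda^*$ such that $\xi-\zeta\in P$. Then $3K/8\leq|\xi|\leq5K/8$ and
$|\lambda\cdot\xi|\leq\gamma K/8<\gamma|\xi|$, which is excluded.

If $P\cap\Lambda^*=\{0\}$, then $\tilde u=1$ and the proof is over. Otherwise,
$P\cap\Lambda^*\subset\Z\xi_0$ for some nonzero $\xi_0\in P\cap\Lambda^*$. Let $\Pi$ be the
conditional expectation with respect to $\xi_0\cdot x$ modulo $2\pi$. It is a contraction of
$L^1$, and it keeps exactly the Fourier modes in $\Z\xi_0$. Thus $\tilde u-1$ is obtained from
$\Pi\rho-1$ by the two convolutions above, and $\|\tilde u-1\|_1\leq C\|\Pi\rho-1\|_1$. Lastly,
writing (\ref{transport}) for the nonzero modes in $\Z\xi_0$, we obtain
\[ (\lambda\cdot\xi_0)(\Pi\rho-1)=-\xi_0\cdot(\Pi j-\av{j}). \]
Hence $\|\Pi\rho-1\|_1\leq2\|j\|_1/\gamma$. $\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{thmdir}.} Write $\eta=\eta(\lambda)$.

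\smallskip

{\bf Bounds for an arbitrary growth rate.} Let $\mu\in\F$ and
$\eps^2=\av{|\nabla\sqrt\rho|^2}+\av{\rho|v|^2}$, so that $\|j\|_1\leq\eps$ and
$\|\nabla\rho\|_1\leq2\eps$. The hypothesis of Lemma \ref{lemequi} holds with $K=\gamma=\eta/2$.
As $\|\rho-\rho*\omega_K\|_1\leq C\eps/K$, we get $\|\rho-1\|_1\leq C\eps/\eta$. Then
(\ref{energy}) gives
\begin{equation}\label{both}
\D(\lambda)\geq\eps^2+B(1-m-C\eps/\eta).
\end{equation}
Either $\eps\geq(1-m)\eta/(2C)$, or $\D(\lambda)\geq(1-m)B/2$. As $\D(\lambda)\geq\eps^2$, this
proves the lower bound in (\ref{dir1}). The one in (\ref{dir3}) follows from (\ref{trivial}).
Moreover, (\ref{both}) yields
\[ -k_\lambda-|\lambda|^2-\overline\mu=(1-m)B-\D(\lambda)\leq CB\eps/\eta-\eps^2\leq CB^2/\eta^2. \]
The left-hand side is also at most $B$, whence the upper bound in (\ref{dir2}).

\smallskip

{\bf The layered habitat.} Let $\mu=\mu_{\Omega_\xi}$ and $V=\xi^\perp$. The set $\Omega_\xi$
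contains the $\pi m/|\xi|$-neighbourhood of $V+\Lambda$. Lemma \ref{lemcorridor}, the inequality
$\D(\lambda)\leq B$ and (\ref{trivial}) give the upper bounds in (\ref{dir1}) and (\ref{dir3}).

Next, take $\alpha^2=1+t\cos(\xi\cdot x)$ in (\ref{test}), with $0<t\leq1/2$. Then
\[ \av{\mu\alpha^2}=\overline\mu+tB\frac{\sin(\pi m)}\pi,\qquad
\av{|\nabla\alpha|^2}\leq t^2|\xi|^2,\qquad\av{\alpha^{-2}}^{-1}=\sqrt{1-t^2}\geq1-t^2. \]
With $\nu=\xi/|\xi|$, the $\nu$-component of the last term of (\ref{test}) satisfies
\[ \av{\alpha^2(\lambda\cdot\nu+\partial_\nu\ln(\phi/\alpha))^2}\geq
(\lambda\cdot\nu)^2\av{\alpha^{-2}}^{-1}, \]
by the Cauchy-Schwarz inequality. Adding (\ref{testV}), we obtain
\[ -k_\lambda-|\lambda|^2-\overline\mu\geq tB\frac{\sin(\pi m)}\pi-t^2\eta^2. \]
The choice $t=\min\{1/2,\,B\sin(\pi m)/(2\pi\eta^2)\}$ gives the lower bound in
(\ref{dir2}). $\Box$

\bigskip

\noindent{\bf Proof of Corollary \ref{cordioph}.} For $\Lambda=L\Z^N$, one has
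\[ \eta(e)^2\asymp\min_{k\in\Z^N\setminus\{0\}}
\Big(\frac{|k|^2}{L^2}+\frac{(k\cdot e)^2}{|k|^2}\Big), \]
and 1) follows from (\ref{dir3}).

By the Borel-Cantelli lemma, almost every $e$ satisfies, for all $s>0$, a bound
$|k\cdot e|\geq c|k|^{1-N-s}$ for all $k\in\Z^N\setminus\{0\}$. This gives
$\eta(e)^2\geq cL^{-2(N+s)/(N+1+s)}$. On the other hand, for any $e$ and any $Q\geq1$, the
pigeonhole principle provides $k\neq0$ such that $|k|\leq CQ$ and $|k\cdot e|\leq CQ^{1-N}$. For
the directions above, necessarily $|k|\geq cQ^{1-s}$, so that
$\eta(e)^2\leq C(Q^2L^{-2}+Q^{-2N+2s})$. Taking $Q=L^{1/(N+1)}$ and letting $s\to0$ proves 2).

For 3), rational directions are dense, so that $\eta(e)\to0$ and the layered habitats satisfy
$c^*_e\to2$. Assume that $c^*_e(\mu_{\Omega_L})\to2$ and that $\Per(\Omega_L)\leq nL$ along a
sequence, for a fixed $n\geq2$. Then $\eps^2:=\D(e)\to0$ by (\ref{trivial}). Take $f$ from
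Lemma \ref{lemper}, with $m_0=m$, and set $K=n/(s^3L)$. As the slope of $e$ is irrational, the
hypothesis of Lemma \ref{lemequi} holds with some $\gamma>0$ which depends on $e$, $n$ and $s$,
but not on $L$. Therefore
\[ \frac{1-m}8\leq\av{f}\leq\av{f\rho_e}+C\frac{\|\nabla f\|_\infty}K+C\frac\eps\gamma
\leq Cs+o(1). \]
This is a contradiction for $s$ small. $\Box$

\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and T. Lando, The stretch-length tradeoff in geometric networks: average
case and worst case study, arXiv:1404.2653.

\bibitem{BHN} H. Berestycki, F. Hamel and G. Nadin, Asymptotic spreading in heterogeneous
diffusive excitable media, {\it J. Funct. Anal.} 255 (2008), 2146--2189.

\bibitem{BHR1} H. Berestycki, F. Hamel and L. Roques, Analysis of the periodically fragmented
environment model: I. Species persistence, {\it J. Math. Biol.} 51 (2005), 75--113.

\bibitem{BHR2} H. Berestycki, F. Hamel and L. Roques, Analysis of the periodically fragmented
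environment model: II. Biological invasions and pulsating travelling fronts, {\it J. Math. Pures
Appl.} 84 (2005), 1101--1146.

\bibitem{BGW} J. Bourgain, F. Golse and B. Wennberg, On the distribution of free path lengths for
the periodic Lorentz gas, {\it Comm. Math. Phys.} 190 (1998), 491--508.

\bibitem{Cassels} J. W. S. Cassels, {\it An Introduction to the Geometry of Numbers}, Springer,
1959.

\bibitem{DV} M. Donsker and S. Varadhan, On a variational formula for the principal eigenvalue
for operators with maximum principle, {\it Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{GF} J. G\"artner and M. Freidlin, On the propagation of concentration waves in periodic
and random media, {\it Soviet Math. Dokl.} 20 (1979), 1282--1286.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the
solution of a transport equation, {\it J. Funct. Anal.} 76 (1988), 110--125.

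\bibitem{GSR} F. Golse and L. Saint-Raymond, Velocity averaging in $L^1$ for the transport
equation, {\it C. R. Math. Acad. Sci. Paris} 334 (2002), 557--562.

\bibitem{Heinze} S. Heinze, Large convection limits for KPP fronts, preprint, 2005.

\bibitem{Holland} C. J. Holland, A minimum principle for the principal eigenvalue for
second-order linear elliptic equations with natural boundary conditions, {\it Comm. Pure Appl.
Math.} 31 (1978), 509--519.

\bibitem{JTY} W. Jing, H. V. Tran and Y. Yu, Effective fronts of polytope shapes, {\it Minimax
Theory Appl.} 5 (2020), 347--360.

\bibitem{KKS} N. Kinezaki, K. Kawasaki and N. Shigesada, The effect of the spatial configuration
of habitat fragmentation on invasive spread, {\it Theor. Popul. Biol.} 78 (2010), 298--308.

\bibitem{Kulkarni} N. Kulkarni, A Kakeya estimate for sticky sets using a planebrush,
arXiv:2611.41538.

\bibitem{LLNP} J. Lamboley, A. Laurain, G. Nadin and Y. Privat, Properties of optimizers of the
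principal eigenvalue with indefinite weight and Robin conditions, {\it Calc. Var. Partial
Differential Equations} 55 (2016), article 144.

\bibitem{LLM} X. Liang, X. Lin and H. Matano, Maximizing the spreading speed of KPP fronts in
two-dimensional stratified media, arXiv:1004.0572.

\bibitem{Nadin} G. Nadin, The effect of the Schwarz rearrangement on the periodic principal
eigenvalue of a nonsymmetric operator, {\it SIAM J. Math. Anal.} 41 (2010), 2388--2406;
arXiv:1609.01442.

\bibitem{RH} L. Roques and F. Hamel, Mathematical analysis of the optimal habitat configurations
for species persistence, {\it Math. Biosci.} 210 (2007), 34--59.

\bibitem{Skellam} J. G. Skellam, Random dispersal in theoretical populations, {\it Biometrika} 38
(1951), 196--218.

\bibitem{Verzini} G. Verzini, Shape optimization of a small favorable region in a periodically
fragmented environment, arXiv:2510.09346.

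\bibitem{WZ} H. Wang and J. Zahl, Volume estimates for unions of convex sets, and the Kakeya set
conjecture in three dimensions, arXiv:2502.17655.

\bibitem{Weinberger} H. Weinberger, On spreading speeds and traveling waves for growth and
migration models in a periodic habitat, {\it J. Math. Biol.} 45 (2002), 511--548.

\end{thebibliography}

\end{document}
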